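\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathsf E}
\renewcommand\P{\mathsf P}
\newcommand\one{\mathbf 1}

\title{Gelfand widths of the total variation ball\\ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
    We show that the Gelfand widths in $\ell_2$ of the set of $N\times N$ images
    of total variation at most one have order $n^{-1/2}\log^{3/4}(N^2/n)$ for
    $N^\theta\le n\le N^2/2$. It follows that the logarithmic factor in the
    Needell--Ward estimate for total variation recovery cannot be removed by any
    choice of linear measurements and decoder; its best order is $\log^{1/4}N$.
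\end{abstract}

\paragraph{Introduction.}
The Gelfand $n$-width of a symmetric convex set $B$ in a normed space $X$ is the
smallest radius of a section of $B$ by a subspace of codimension $n$:
$$
d^n(B,X) := \inf_{\substack{V\subset X\\ \operatorname{codim}V\le n}}\;
\sup_{f\in B\cap V}\|f\|_X.
$$
Up to a factor $2$, it is the least worst-case error of recovery of $f\in B$ from
$n$ linear measurements. The basic example is the octahedron. The results of
Kashin~\cite{Kas77} and of Garnaev and Gluskin~\cite{GG84} give
\begin{equation}
    \label{gg}
    d^n(B_1^D,\ell_2)\asymp\min\{1,\;n^{-1/2}\log^{1/2}(eD/n)\},\qquad 1\le n<D.
\end{equation}
Here $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ a
two-sided one.

We study the discrete two-dimensional counterpart of the Sobolev class $W_1^1$.
An \emph{image} is an array $f\in\mathbb R^{N\times N}$. Its gradient $\nabla f$
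is the vector of differences of $f$ over all pairs of horizontally or vertically
adjacent pixels, and
$$
BV_N:=\{f\in\mathbb R^{N\times N}\colon \|\nabla f\|_1\le 1\}.
$$
Let $\sigma_s(z)$ be the $\ell_1$-distance from a vector $z$ to the vectors with
at most $s$ nonzero coordinates. Needell and Ward~\cite{NW13} proved that total
variation minimization, applied to $O(s\log(N^2/s))$ suitable measurements,
recovers every image $f$ with the error
\begin{equation}
    \label{nw}
    \|f-\hat f\|_2\le \Gamma\, s^{-1/2}\sigma_s(\nabla f),
\end{equation}
where $\Gamma\lesssim\log(N^2/s)$. They observed that this is optimal up to the
logarithm and conjectured that the logarithm is an artifact of the proof.
Since $\|\nabla f\|_1\le4\|f\|_1$, relations~\eqref{gg} and~\eqref{nw} give
\begin{equation}
    \label{gap}
    n^{-1/2}\log^{1/2}N\lesssim d^n(BV_N,\ell_2)\lesssim n^{-1/2}\log^{3/2}N
\end{equation}
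for $N^\theta\le n\le N^{2-\theta}$, and the conjecture would make the left
inequality sharp.

The right inequality can be improved by known tools. The Gaussian mean width of
$BV_N$ (modulo constants) has order $\log^{3/4}N$. This exponent was discovered by
Leighton and Shor~\cite{LS89} in a matching problem; see~\cite[Ch.~4]{Tal21} and,
for the Gaussian lattice version, Ding and Wirth~\cite{DW23}. So random
measurements give the error $n^{-1/2}\log^{3/4}N$. The mean width, however, does
not limit specially designed measurements. Packing arguments do not help either:
by the theorem of Cohen, DeVore, Petrushev and Xu~\cite{CDPX99} on Haar
approximation, the entropy numbers of $BV_N$ modulo constants are
$O(n^{-1/2}\log^{1/2}N)$. We are not aware of any earlier improvement of the left
inequality in~\eqref{gap}. Our result is that no design does better than random
measurements.

\begin{theorem}
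    For every $\theta\in(0,1]$ there is $c(\theta)>0$ such that, whenever $N\ge2$
    and $N^\theta\le n\le N^2/2$,
    $$
    c(\theta)\,n^{-1/2}\log^{3/4}(N^2/n)\le d^n(BV_N,\ell_2)\le
    C\,n^{-1/2}\log^{3/4}(N^2/n).
    $$
    The constant $C$ is absolute.
\end{theorem}

\begin{corollary}
    Let $\theta\in(0,1)$, $N^\theta\le s\le N^{2-\theta}$ and
    $C_0s\log N\le n\le C_1s\log N$, where $C_0$ is a large absolute constant.
    For large $N$, the least $\Gamma$ for which some $n$ linear measurements and
    some decoder satisfy~\eqref{nw} for all $f$ has order $\log^{1/4}N$. The
    implied constants depend only on $\theta$ and $C_1$.
\end{corollary}

For $n=N^{o(1)}$ the upper bound of Theorem remains valid, but we do not determine
the order of the width.

The lower bound builds on the idea by which Malykhin~\cite{Mal25}, developing a
method of Gluskin~\cite{Gls81}, found the Kolmogorov widths of the univariate
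class $W_1^1$. Step functions are averaged over the position of the jump, and test
vectors from all scales are combined into one isotropic system. Then $n$ linear
conditions take away a total mass $n$ from all scales together,
see~\eqref{isotrop}. In the plane the jump runs along a curve, and we use curves
of Leighton--Shor type~\eqref{curves}. The new difficulty is that the test vectors
of fine scales move when the coarse shape of the curve changes. We therefore
choose the distribution of the curves by an extremal problem~\eqref{extremal} and
apply isotropy with respect to this distribution. Perturbing an extremal point in
two opposite directions is a device familiar from discrepancy theory.

\begin{lemma}
    Let $L\ge4$ be an integer and $2^{12L}\le\min\{n,N^2/n\}$. Then every subspace
    $V\subset\mathbb R^{N\times N}$ of codimension at most $n$ contains an image
    $F$ with
    $$
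    \|\nabla F\|_1\le 12,\qquad \|F\|_2\ge 10^{-3}L^{3/4}n^{-1/2}.
    $$
\end{lemma}

We first deduce Theorem and Corollary.

\begin{proof}[Proof of Theorem]
Put $L:=\lfloor\frac1{12}\log_2\min\{n,N^2/n\}\rfloor$ and note that
$\min\{n,N^2/n\}\ge(N^2/n)^{\theta/2}$. If $L\ge4$, then
$L\gtrsim\theta\log(N^2/n)$ and the lower bound follows from Lemma. Otherwise
$N^2/n$ is bounded in terms of $\theta$, and it follows from~\eqref{gg}.

The upper bound combines two published results. Below $g$ is a vector of
independent standard Gaussians, and $|\partial U|$ is the number of edges of
$\mathbb Z^2$ with exactly one end in $U$. By Pajor and
Tomczak-Jaegermann~\cite{PT86}, every compact symmetric convex set
$B\subset\mathbb R^D$ satisfies
\begin{equation}
    \label{lowM}
    d^k(B,\ell_2)\lesssim k^{-1/2}\,\E\sup_{f\in B}\langle g,f\rangle,\qquad k\ge1.
\end{equation}
By Ding and Wirth~\cite{DW23}, for $r\ge2$
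\begin{equation}
    \label{animal}
    \E\max_U\frac1{|\partial U|}\sum_{p\in U}g_p\lesssim\log^{3/4}r,
\end{equation}
the maximum being over connected sets $U\subset\mathbb Z^2\cap[-r,r]^2$ that
contain the origin.

Let $q:=\lfloor\sqrt{n/2}\rfloor$ and $r:=\lceil N/q\rceil$, so that
$\log r\lesssim\log(N^2/n)$. Split the grid into $q^2\le n/2$ rectangles $Q_j$
with sides between $r/2$ and $r$. Let $B$ consist of those $f\in BV_N$ whose sum
over each $Q_j$ is zero. For $f\in B$ let $f_j$ be the restriction of $f$ to $Q_j$,
extended to $\mathbb Z^2$ by zero. The Poincar\'e inequality bounds $\|f_j\|_1$ by
$r$ times the variation of $f$ inside $Q_j$. An end value of a row or a column of
$Q_j$ is at most the mean of $|f|$ along it plus the variation along it. Hence
$\sum_j\|\nabla f_j\|_1\lesssim1$, with gradients taken in $\mathbb Z^2$.

Let $S_j$ be the maximum of $|\sum_{p\in U}g_p|/|\partial U|$ over connected
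$U\subset Q_j$. Decomposing $f_j$ into level sets and these into components, we get
$\langle g,f_j\rangle\le S_j\|\nabla f_j\|_1$. As $|U|\le|\partial U|^2$,
Gaussian concentration, \eqref{animal} and a union bound over a point of $U$ and
the sign give
$$
\P(S_j>C\log^{3/4}r+v)\le2r^2e^{-v^2/2},\qquad v>0.
$$
Let $g_j$ be the restriction of $g$ to $Q_j$. For any $\delta>0$, the Cauchy
inequality now gives $\E\|g_j\|_2^2\one\{S_j>t\}\le\delta^2$ with
$t=C(\delta)\log^{3/4}r$. Treating the rectangles with $S_j\le t$ and $S_j>t$
separately, we obtain for every $\eta>0$
$$
\E\sup\{\langle g,f\rangle\colon f\in B,\;\|f\|_2\le\eta\}\lesssim
t+\eta\delta n^{1/2}.
$$
Take for $\delta$ a small absolute constant, and for $\eta$ a large multiple of
$tn^{-1/2}$. By~\eqref{lowM}, on some subspace of codimension at most $n/2$ the
conditions $f\in B$, $\|f\|_2\le\eta$ imply $\|f\|_2\le\eta/2$. By homogeneity
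the second condition may be dropped. We have used at most $n$ linear conditions in
total, so $d^n(BV_N,\ell_2)\le\eta$.
\end{proof}

\begin{proof}[Proof of Corollary]
Here $\log(N^2/n)\asymp\log N$. If all measurements of $f$ vanish, then $f$ and
$-f$ are decoded identically, and~\eqref{nw} gives
$\|f\|_2\le\Gamma s^{-1/2}\|\nabla f\|_1$. Hence
$\Gamma\ge s^{1/2}d^n(BV_N,\ell_2)\gtrsim\log^{1/4}N$.

Conversely, as in~\cite{NW13}, spend $\lfloor n/2\rfloor$ measurements on the
vector $\nabla f$. They can be chosen so that every $z$ in their kernel satisfies
$\|z_S\|_1\le\frac12\|z_{S^c}\|_1$ for $|S|\le s$, see~\cite[Ch.~9]{FR13}. Take
$\lfloor n/2\rfloor$ more measurements from Theorem. Let $\hat f$ have the least
variation among the images with the same data as $f$, let
$z:=\nabla(\hat f-f)$, and let $S$ be the set of the $s$ largest coordinates of
$\nabla f$. Minimality gives $\|z_{S^c}\|_1\le\|z_S\|_1+2\sigma_s(\nabla f)$, so
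$\|z\|_1\le6\sigma_s(\nabla f)$. Thus
$\|\hat f-f\|_2\lesssim n^{-1/2}\log^{3/4}N\cdot\sigma_s(\nabla f)$, which
is~\eqref{nw} with $\Gamma\lesssim\log^{1/4}N$.
\end{proof}

\paragraph{Proof of Lemma.}

Put
$$
\eps:=L^{-1/2},\quad R:=16^L,\quad K:=\lfloor N/R\rfloor^2,\quad
\eta:=10^{-3}L^{3/4}n^{-1/2}.
$$
The assumptions give $K\ge2^{14}n$. Regard pixels as squares of side $1/R$. Then
the grid contains $K$ disjoint unit squares, each made of $R^2$ pixels. In each of
them we use coordinates $(x,y)\in[0,1)^2$.

An interval $[i8^{-k},(i+1)8^{-k})$ is said to have level $k$. Let $I_k(x)$ be the
interval of level $k$ that contains $x$, and let $\Lambda_k(x)$ be the distance
from $x$ to the nearest multiple of $8^{-k}$. For
$\xi=(\xi_0,\ldots,\xi_{L-1})\in\{-1,1\}^L$ define functions $\gamma_k(x,\xi)$ by
\begin{equation}
    \label{curves}
    \gamma_0:=1/2,\qquad
    \gamma_{k+1}:=\gamma_k+\eps\,\xi_k\Lambda_k\one\{|\gamma_k'|\le2\},\qquad
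    \gamma:=\gamma_L,
\end{equation}
where the derivative is in $x$. By induction, $\gamma_k$ is continuous in $x$, is
linear on the intervals of level $k$, and depends on $\xi$ only through
$\xi_0,\ldots,\xi_{k-1}$. Also $\gamma=\gamma_k$ at the multiples of $8^{-k}$, and
\begin{equation}
    \label{curve_bounds}
    |\gamma'|\le3,\qquad|\gamma-\gamma_k|\le\tfrac47\,\eps\,8^{-k}.
\end{equation}
In particular, $0<\gamma<1$.

Let $\lambda$ be the uniform probability measure on the set of triples
$$
(j,x,\xi)\in\Omega:=\{1,\ldots,K\}\times[0,1)\times\{-1,1\}^L.
$$
A \emph{node} of level $k$ is a subset of $\Omega$ obtained by fixing $j$,
$I_k(x)$ and $\xi_0,\ldots,\xi_{k-1}$. The nodes of level $k$ generate an algebra
$\mathcal F_k$, and these algebras increase with $k$. Define
$$
\mathcal T:=\operatorname{span}\{\one_\nu\,\xi_k\colon
\nu\text{ is a node of level }k,\;0\le k<L\}.
$$
The Haar expansion in $\xi$ shows that $\tau\in\mathcal T$ if and only if
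\begin{itemize}
    \item[(a)] the average of $\tau$ over $\xi$ is zero;
    \item[(b)] for every $k<L$, the average of $\tau$ over
        $\xi_{k+1},\ldots,\xi_{L-1}$ depends on $x$ only through $I_k(x)$.
\end{itemize}

We turn an element $\tau\in\mathcal T$ into an image by averaging step functions.
On the $j$-th unit square put
$$
u_\tau(x,y):=\frac1{2^LK}\sum_\xi\tau(j,x,\xi)\,\one\{y<\gamma(x,\xi)\},
$$
and let $u_\tau:=0$ outside the squares. Let $A\tau$ be the image whose value at a
pixel $p$ is $R\int_pu_\tau$. Then $\|A\tau\|_2\le\|u_\tau\|_{L_2}$. We claim that
\begin{equation}
    \label{tv}
    \|\nabla A\tau\|_1\le4\int|\tau|\,d\lambda.
\end{equation}
Indeed, the left side is at most $R$ times the sum of the $L_1$-norms of the
horizontal and vertical differences of $u_\tau$ with step $1/R$. So it is at most
the sum of the horizontal and vertical variations of $u_\tau$. By~(a), $u_\tau$
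vanishes near the top and the bottom of each square, and its vertical variation is
at most $\int|\tau|\,d\lambda$. On an interval of level $L$, the function $\tau$
is constant in $x$ and $\gamma$ is linear. By~\eqref{curve_bounds}, the interiors
of these intervals contribute at most $3\int|\tau|\,d\lambda$ to the horizontal
variation. It remains to see that, for all but finitely many $y$, there are no
jumps at their ends. By linearity we may take $\tau=\one_\nu\xi_k$. At points
inside the interval of $\nu$ this follows from the continuity of $\gamma$. At the
ends of that interval $\gamma=\gamma_k$ does not depend on $\xi_k$, so $u_\tau$
tends to zero there. This proves~\eqref{tv}.

Call $\rho$ a \emph{density} if $\rho\ge0$ and $\rho-1\in\mathcal T$. Its entropy
is $H(\rho):=\int\rho\log\rho\,d\lambda\ge0$. Among all densities $\rho$ and all
$F\in V$ with $\|F\|_2\le2\eta$, choose a pair that maximizes
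\begin{equation}
    \label{extremal}
    \Theta(\rho,F):=\frac{\|F\|_2^2}{\eta^2}-\frac{64}LH(\rho)
    -\|\nabla(F-A(\rho-1))\|_1.
\end{equation}
The maximum exists by compactness and is at least $\Theta(1,0)=0$. The first term
of~\eqref{extremal} is at most $4$, so at the maximum
\begin{equation}
    \label{at_max}
    H(\rho)\le L/16,\qquad\|\nabla(F-A(\rho-1))\|_1\le4.
\end{equation}
Since $\int|\rho-1|\,d\lambda\le2$, inequality~\eqref{tv} gives
$\|\nabla F\|_1\le12$. It remains to prove that $\|F\|_2\ge\eta$. We assume that
$\|F\|_2<\eta$ and show that $\Theta$ can be increased.

From now on $\P$ and $\E$ refer to the probability measure $\rho\,d\lambda$, and
we consider only nodes of positive probability and of level less than $L$. Thus
$\sum_\nu\P(\nu)=L$. By~(b), conditionally on a node $\nu$ of level $k$, the point
$x$ is uniform in the interval of $\nu$ and independent of $\xi_k$. Put
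$$
m_\nu:=\E(\xi_k\mid\nu),\qquad Z_\nu:=\one_\nu\,(\xi_k-m_\nu).
$$
These are martingale differences for $(\mathcal F_k)$. Hence they are orthogonal
in $L_2(\P)$, and $\E Z_\nu^2=\P(\nu)(1-m_\nu^2)$. Moreover,
$\rho Z_\nu\in\mathcal T$. Indeed, the average of $\rho Z_\nu$ over
$\xi_k,\ldots,\xi_{L-1}$ is zero, and for $i\ge k$ the factor $Z_\nu$ can be taken
out of the average over $\xi_{i+1},\ldots,\xi_{L-1}$.

Call a node $\nu$ of level $k$ \emph{good} if $|\gamma_k'|\le2$ on $\nu$ and
$m_\nu^2\le1/2$. We have
\begin{equation}
    \label{good}
    \sum_{\nu\text{ good}}\P(\nu)\ge L/2.
\end{equation}
To see this, note that $\Lambda_k'$ has mean zero on each interval of level $k$.
So $(\gamma_k')$ is a martingale with increments at most $\eps$, and
$\E(\gamma')^2\le\eps^2L=1$. If $|\gamma_k'|>2$, then $\gamma'=\gamma_k'$.
Therefore the first condition fails with probability at most $1/4$ on each level.
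The chain rule for entropy and Pinsker's inequality give
$H(\rho)\ge\frac12\sum_\nu\P(\nu)m_\nu^2$. By~\eqref{at_max}, the nodes that
violate the second condition have total probability at most $L/4$.

Next we show that the images $A(\rho Z_\nu)$ are large. Let $\nu$ be a good node
of level $k$ with interval $I$. In its square consider the parallelogram
$$
x\text{ lies in the middle half of }I,\qquad|y-\gamma_k(x)|<\eps|I|/6,
$$
where $\gamma_k$ is taken with the signs fixed by $\nu$. There
$\Lambda_k\ge|I|/4$, while $|\gamma-\gamma_{k+1}|\le\eps|I|/14$
by~\eqref{curve_bounds}. So for the sign vectors in $\nu$ we have
$y<\gamma(x,\xi)$ exactly when $\xi_k=1$. Consequently, on the parallelogram
$$
u_{\rho Z_\nu}=\frac{\P(\nu)}{|I|}\cdot\frac{1+m_\nu}2\,(1-m_\nu)
=\frac{\E Z_\nu^2}{2|I|}.
$$
Its slope is at most $2$, and $R\ge36/(\eps|I|)$. Shrink it by $1/R$ on the left
and right and by $3/R$ at the top and bottom. What remains has area at least
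$\eps|I|^2/24$ and is covered by pixels lying in the parallelogram. Hence
$$
\|A(\rho Z_\nu)\|_2^2\ge\frac\eps{96}(\E Z_\nu^2)^2
\ge\frac\eps{192}\,\P(\nu)\,\E Z_\nu^2.
$$
Put $\bar Z_\nu:=Z_\nu/(\E Z_\nu^2)^{1/2}$. Summing over all levels and
using~\eqref{good}, we get
\begin{equation}
    \label{trace}
    \sum_{\nu\text{ good}}\|A(\rho\bar Z_\nu)\|_2^2\ge\frac{\eps L}{384}
    =\frac{L^{1/2}}{384}.
\end{equation}

Now the subspace $V$ enters. Let $\mathcal H\subset L_2(\P)$ be the span of the
functions $Z_\nu$ with good $\nu$. The elements $M\in\mathcal H$ with
$A(\rho M)\in V$ form a subspace of codimension at most $n$. Let $\Pi$ be the
orthogonal projection in $\mathcal H$ onto its orthogonal complement. The
$\bar Z_\nu$ form an orthonormal basis of $\mathcal H$, so
\begin{equation}
    \label{isotrop}
    \sum_{\nu\text{ good}}\E(\Pi\bar Z_\nu)^2=\operatorname{rank}\Pi\le n.
\end{equation}
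By~\eqref{trace} and~\eqref{isotrop}, there is a good node $\nu$ such that
$a:=\|A(\rho\bar Z_\nu)\|_2$ is positive and
$\E(\Pi\bar Z_\nu)^2\le384\,nL^{-1/2}a^2$. Put
$$
e:=a^{-1}A(\rho\bar Z_\nu),\qquad M:=a^{-1}\Pi\bar Z_\nu,\qquad
h:=e-A(\rho M).
$$
Then $h\in V$ and $\|e\|_2=1$. The image $e$ is supported on the $R^2$ pixels of
one square, so
\begin{equation}
    \label{direction}
    \|\nabla e\|_1\le4\|e\|_1\le4R,\qquad\E M^2\le384\,nL^{-1/2}.
\end{equation}
The Cauchy inequality in $\xi$ gives
$\|A(\rho M)\|_2^2\le\|u_{\rho M}\|_{L_2}^2\le K^{-1}\E M^2\le1/4$. Therefore
$1/2\le\|h\|_2\le3/2$.

We want to replace $F$ by $F\pm\beta h$ and $\rho$ by $\rho(1\mp\beta M)$. The
latter functions may take negative values, so we first truncate $M$, choosing
$\beta$ so that little is cut off. Write $M=\sum c_\nu Z_\nu$. Let $M_k$ be the
part of this sum over the nodes of level less than $k$, and let
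$c_k:=\sum c_\nu\one_\nu$ over the nodes of level $k$. Put
$$
W:=\max_{0\le k<L}(|M_k|+2|c_k|).
$$
Since $|M_{k+1}|\le|M_k|+2|c_k|$, we have $|M_k|\le W$ for all $k\le L$. Only good
nodes occur in $M$, so $\E\sum_kc_k^2\le2\E M^2$. With Doob's inequality this gives
$$
\E W^2\le(2+2\sqrt2)^2\,\E M^2\le25\,\E M^2.
$$
For $\beta>0$ let $T$ be the first $k<L$ with $\beta(|M_k|+2|c_k|)>1$, and let
$T:=L$ if there is no such $k$. Put
$$
M'_\beta:=\beta M_T,\qquad M''_\beta:=\beta(M-M_T).
$$
The event $\{T>k\}$ belongs to $\mathcal F_k$. So each of these two functions is
the sum of some of the terms $\beta c_\nu Z_\nu$, and
$$
M'_\beta,M''_\beta\in\mathcal H,\quad|M'_\beta|\le1,\quad
\E(M'_\beta)^2\le\beta^2\E M^2,\quad
|M''_\beta|\le2\beta W\one\{\beta W>1\}.
$$
Let $\beta$ run over the $L$ values $2^{-i}\eta$, $i=1,\ldots,L$. Summing a
geometric progression, we get
$$
\sum_\beta\beta^{-2}\,\E|M''_\beta|\le
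2\,\E\Bigl(W\sum_{\beta>1/W}\beta^{-1}\Bigr)\le4\,\E W^2\le100\,\E M^2.
$$
Hence we can fix $\beta\in[2^{-L}\eta,\eta/2]$ such that $M':=M'_\beta$ and
$M'':=M''_\beta$ satisfy, in addition,
\begin{equation}
    \label{tail}
    \E|M''|\le100\,\beta^2L^{-1}\E M^2.
\end{equation}

Finally, put
$$
\rho_\pm:=\rho\,(1\mp M'),\qquad F_\pm:=F\pm\beta h.
$$
The $\rho_\pm$ are densities, $F_\pm\in V$ and $\|F_\pm\|_2\le2\eta$, so both pairs
are admissible in~\eqref{extremal}. We compare the mean of each term of $\Theta$
over the two signs with its value at $(\rho,F)$. For the first term,
$$
\tfrac12(\|F_+\|_2^2+\|F_-\|_2^2)-\|F\|_2^2=\beta^2\|h\|_2^2\ge\beta^2/4.
$$
For the second, the inequality $\log(1+t)\le t$ gives
\begin{multline*}
\tfrac12(H(\rho_+)+H(\rho_-))-H(\rho)=\\
=\tfrac12\,\E\bigl((1+M')\log(1+M')+(1-M')\log(1-M')\bigr)\le\beta^2\E M^2.
\end{multline*}
For the third, we have
$$
F_\pm-A(\rho_\pm-1)=F-A(\rho-1)\pm(\beta e-A(\rho M'')),
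$$
and by~\eqref{tv}, \eqref{direction} and~\eqref{tail} the variation of the last
bracket is at most $4R\beta+400\,\beta^2L^{-1}\E M^2$. Altogether,
$$
\frac{\Theta(\rho_+,F_+)+\Theta(\rho_-,F_-)}2-\Theta(\rho,F)\ge
\beta^2\Bigl(\frac1{4\eta^2}-\frac{464}L\,\E M^2-\frac{4R}\beta\Bigr).
$$
We measure the three terms in the bracket in units of $nL^{-3/2}$. The first equals
$250000$. The second is at most $464\cdot384=178176$ by~\eqref{direction}. The third
is at most $4000\cdot32^LL^{3/4}n^{-1/2}\le4000$, because $\beta\ge2^{-L}\eta$ and
$n\ge2^{12L}$. The bracket is thus positive, which contradicts the maximality of
$(\rho,F)$. Hence $\|F\|_2\ge\eta$. \qed

\end{document}
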